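# Periods are computable in constant depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoshinaga proved that real periods are elementary real numbers. We prove that every period, and every exponential period, can be approximated to $p$ bits by uniform threshold circuits of constant depth and size polynomial in $p$. This follows from a theorem in which the integral is part of the input. In fixed dimension, integrating a polynomial over a bounded semialgebraic set to $p$ bits is in uniform $\mathsf{TC}^0$. In arbitrary dimension, an approximation with exponentially many bits is computable in the counting hierarchy. We also show that root finding for polynomials of arbitrary degree is in uniform $\mathsf{TC}^0$.

## 1. Introduction

A real *period* is the value of an absolutely convergent integral of a rational function over a semialgebraic domain, both defined over $\mathbb Q$ [KZ].

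### Previous results

* Yoshinaga [Y] proved that real periods are elementary. Tent and Ziegler [TZ] improved this to *lower elementary*. In circuit terms, this gives $p$ bits by threshold circuits of constant depth and size $2^{O(p)}$.
* Lairez, Mezzarobba and Safey El Din [LMS] compute the volume of a *fixed* compact basic semialgebraic set to $p$ bits in time $O(p\log^{3+\varepsilon}p)$. Their method uses binary splitting, whose depth grows with $p$. They leave open the bit complexity in terms of the dimension, degrees and coefficients. In these parameters they bound only the arithmetic cost of the algebraic subroutines, assuming a conjecture of Dimca. Ramesh and Weiss [RW] improve the algorithm for convex bodies.
* Constant depth and polynomial size are known for special periods, such as $\pi$ and algebraic numbers [DP, J]. Root finding is in $\mathsf{TC}^0$ for constant degree [J] and in $\mathsf{NC}$ for arbitrary degree [Nef].
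* In 2026, solvability of polynomial systems was placed in the counting hierarchy $\mathsf{CH}$, over $\mathbb C$ by Andrews, Garg and Schost [AGS] and over $\mathbb R$ in [M, O]. These theorems concern algebraic problems, not integration.

### New results

Throughout, $\mathsf{TC}^0$ means DLOGTIME-uniform circuits with majority gates, of constant depth and polynomial size. A real number $\alpha$ is *$\mathsf{TC}^0$-computable* if some $\mathsf{TC}^0$ function maps $1^p$ to a rational within $2^{-p}$ of $\alpha$.

**Theorem A.** *Every real period is $\mathsf{TC}^0$-computable. So are the real and imaginary parts of every exponential period.*

This reduces the Tent–Ziegler size $2^{O(p)}$ to $p^{O(1)}$. It also makes periods computable in space $O(\log p)$, and $\mathcal M^2$-computable in the sense of [SWG].

Theorem A follows from a uniform statement. Let $m,N\ge2$. Let $g$ and $f_{ij}\ne0$, for $1\le i,j\le N$, be polynomials in $\mathbb Z[x_1,\dots,x_m]$ of degree at most $N$ and coefficient $\ell^1$-norm at most $2^N$. Put

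$$S=[-1,1]^m\cap\bigcup_i\bigcap_j\{f_{ij}>0\}.\tag{1}$$

**Theorem B.** *There are an absolute constant $c$ and a single $\mathsf{TC}^0$ function which, given these data padded to length at least $N^{m^c}$, outputs a rational within $2^{-N}$ of $\int_Sg\,dx$.*

The depth is therefore independent of the dimension, and the bit complexity is $N^{m^{O(1)}}$, unconditionally.

**Corollary C.** *Consider approximating $\int_Sg\,dx$ within $2^{-p}$, where $g$ is an integer polynomial and $S$ is a bounded set defined by integer polynomial inequalities.*

1. *In each fixed dimension the problem is in $\mathsf{TC}^0$. Here polynomials are dense, $S$ is in disjunctive normal form, and $p$ is in unary.*
2. *In arbitrary dimension, the sign and any specified bit of an approximation are computable in a fixed level of $\mathsf{CH}$. Here $S$ is given by any Boolean formula, polynomials are lists of monomials, and coefficients, exponents, $p$ and the bit position are all in binary.*

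To my knowledge, even polynomial time in (1) and exponential time in (2) are new. Part (1) is optimal, since the area of a rectangle encodes integer multiplication, which is $\mathsf{TC}^0$-complete. The problem in (2) is $\#\mathsf P$-hard, since a Boolean formula in the conditions $x_j>0$ defines a subset of $[-1,1]^m$ whose volume is its number of satisfying assignments.

The proof also needs the following extension of Jeřábek's theorem.

**Theorem D.** *Given a nonconstant dense $f\in\mathbb Z[x]$ of any degree and $1^p$, one can compute in $\mathsf{TC}^0$ one $2^{-p}$-approximation to each distinct complex root, and mark the real roots.*

We do not improve the sequential time of [LMS] for a fixed set. All results concern approximations, and none decides equality of periods.

**Method.** As in [LMS], we integrate one variable at a time and view the fibre integrals as periods of a family. We do not compute differential equations. Instead, a Hodge norm estimate bounds the fibre integrals in the complex plane (§5). This justifies a quadrature rule with singly exponentially many nodes (§6). The nodes solve one triangular polynomial system, so they can all be found at once (§7).

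## 2. Conventions and algebraic tools

A quantity is *moderate* if it is at most $N^{m^{O(1)}}$, with an absolute implied constant. A product of $O(m)$ moderate quantities is moderate. A rational polynomial in $O(m)$ variables is moderate if its degree and coefficient bit lengths are. Its dense encoding then has moderate length. We write $a\lesssim b$ if $a\le2^\Lambda b$ with $\Lambda$ moderate. *In constant depth* means by a $\mathsf{TC}^0$ function of the input padded to a moderate length.

Comparison, iterated addition, iterated multiplication and division of integers are in $\mathsf{TC}^0$ [HAB]. Fractions are never reduced. By Kronecker substitution, sums and products of moderately many moderate polynomials are computable in constant depth. Each algorithm below has a bounded number of stages. Each stage applies such operations in parallel, over indices that are tuples of $O(m)$ moderate integers. These indices are bit strings of length logarithmic in the padded input, so uniformity follows from the usual closure properties of $\mathsf{TC}^0$.

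Let $F_1,\dots,F_v\in\mathbb Q[z,y_1,\dots,y_v]$, where $z$ is a tuple of parameters. Give the parameters weight $0$ and the $y_j$ positive integer weights. Call the system *monic* if

$$F_j=y_j^{D_j}+\text{terms of smaller weight}.$$

The quotient by $(F_1,\dots,F_v)$ is then free over $\mathbb Q[z]$, with basis $y^a$, $0\le a_j<D_j$. Write $\operatorname{Nm}\Phi$ and $\operatorname{Tr}\Phi$ for the determinant and trace of multiplication by $\Phi$. For each value of $z$, they are the product and the sum of $\Phi$ over the complex solutions, with multiplicity.

**Lemma 1.** *If the weights, the $F_j$ and $\Phi$ are moderate, then $\operatorname{Nm}\Phi$ is moderate and computable in constant depth. For boundedly many variables and unit weights on the $y_j$, it is a $\mathsf{TC}^0$ function of the dense input. The same holds over $\mathbb Q(i)$.*

*Proof.* We follow the method of [M, §2], adding weights and parameters. The global residue formula [CDS] says that $\operatorname{Tr}\Phi$ is the coefficient of $(y_1\cdots y_v)^{-1}$ in

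$$\Phi\cdot\det\Big(\frac{\partial F_j}{\partial y_l}\Big)\cdot\prod_j\sum_{i\ge0}\frac{(y_j^{D_j}-F_j)^i}{y_j^{D_j(i+1)}}.$$

Comparing weights shows that only indices $i\le\operatorname{wt}\Phi$ contribute. The Jacobian has $v!$ terms, a moderate number. We can therefore compute $\operatorname{Tr}\Phi^l$ in parallel for all $l\le\mu=\prod D_j$.

Now $(-1)^\mu\operatorname{Nm}\Phi$ is the coefficient of $X^\mu$ in $\exp(-\sum_{l=1}^\mu\operatorname{Tr}(\Phi^l)X^l/l)$. Only the first $\mu+1$ terms of the exponential series matter. Over $\mathbb Q(i)$, treat the imaginary unit as a parameter and substitute at the end. ∎

We also use Liouville's inequality in the following form.

**Lemma 2.** *Let $C\in\mathbb Z[t]$ be nonzero and moderate. A nonzero value of a moderate polynomial at a tuple of $O(m)$ roots of $C$ has modulus $\gtrsim1$.*

*Proof.* Multiplying the value by an integer of moderate bit length gives a nonzero algebraic integer. Its degree is at most $(\deg C)^{O(m)}$, and its conjugates have modulus $\lesssim1$. Their product has modulus at least $1$. ∎

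## 3. Root finding: proof of Theorem D

The notation in this section is local. Let $n=\deg f$, and let $Z$ be the set of roots. "Poly" means polynomial in the length of $f$, independently of $p$. By the standard root bounds, there is $L\le\mathrm{poly}$ such that distinct roots are at distance between $2^{-L}$ and $2^L$. Norms and traces refer to $f$ divided by its leading coefficient.

We construct nearly Boolean functions on $Z$ that separate the roots, and then hash their values. Randomized hashing of labels of real roots appears in [M].

**Step 1: translates of $|f|$ separate the roots.** Put $\kappa=1000n^3$ and

$$\mathcal W=\{2^j(a+bi):\ j,a,b\in\mathbb Z,\ |j|\le L+\kappa,\ |a|,|b|\le6n\kappa\}.$$

We claim that for distinct $\alpha,\beta\in Z$ there is $w\in\mathcal W$ such that one of $|f(\alpha+w)|$, $|f(\beta+w)|$ is more than twice the other.

Suppose not. Put $\delta=\beta-\alpha$, and let $h$ be the power of two in $(|\delta|/2\kappa,\ |\delta|/\kappa]$. We first show:

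(∗) If $f(\alpha+z)=0$ and $|z|\le2n|\delta|$, then $f(\beta+z')=0$ for some $z'$ with $|z'-z|\le|\delta|/2$.

Let $\Sigma$ be the closed axis-parallel square with centre $z$ and side $|\delta|/8n$. The grid $\Sigma\cap h\mathbb Z[i]$ lies in $\mathcal W$. If (∗) fails, factoring $f$ shows that $|f(\beta+w)|$ varies on $\Sigma$ by a factor of at most

$$\Big(\frac{1+1/(4n)}{1-1/(4n)}\Big)^n<2.$$

So $|f(\alpha+w)|$ varies on the grid by a factor of at most $8$.

Let $M=\max_\Sigma|f(\alpha+w)|$. Markov's inequality on horizontal segments gives $|f'(\alpha+w)|\le16n^3M/|\delta|$ on $\Sigma$. Every point of $\Sigma$ is within $2h$ of the grid. Hence one grid value is at least $0.968M$, while one near $z$ is at most $0.032M$. This contradiction proves (∗).

Start from $z_0=0$ and put $z_{l+1}=z_l'+\delta$. Each $z_l$ is a zero of $f(\alpha+\cdot)$, and $|z_{l+1}-z_l-\delta|\le|\delta|/2$. Thus $|z_l|\le3l|\delta|/2$, so (∗) applies for all $l\le n$. Moreover $\operatorname{Re}(z_l/\delta)$ strictly increases. This gives $n+1$ distinct zeros, a contradiction that proves the claim.

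**Step 2: separation with a gap.** List as $\varphi_1,\dots,\varphi_s$ the polynomials

$$2^{-j}f(x+w)^{2n+4},\qquad w\in\mathcal W,\quad |j|\le\mathrm{poly}.$$

Call $\varphi$ *gapped* if $|\varphi(\zeta)|\notin(1/2,2)$ for all $\zeta\in Z$. We claim that for distinct $\alpha,\beta\in Z$, some gapped $\varphi_l$ has modulus at least $2$ at one of them and at most $1/2$ at the other.

Take $w$ from Step 1, and consider the numbers $(2n+4)\log_2|f(\zeta+w)|$ for $\zeta\in Z$, allowing $-\infty$. Those for $\alpha$ and $\beta$ differ by more than $2n+4$. The larger of the two has absolute value at most poly, by Liouville's inequality. The interval of length $2n+4$ just below it contains $n+1$ disjoint intervals $(j-1,j+1)$ with $j\in\mathbb Z$. One of these contains none of our numbers, and that $j$ works.

**Step 3: nearly Boolean functions.** Let $q$ be a large integer, chosen in Step 5. For each $l$ compute

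$$\operatorname{Nm}\big(X(1+\varphi_l^q)^2-\varphi_l^q\big).$$

Keep $l$ if this polynomial has degree $n$ and its monic normalization $X^n+\sum c_jX^{n-j}$ satisfies $|c_j|\le(4n2^{-q})^j$ for all $j$. Put $b_l=1/(1+\varphi_l^q)$ if $l$ is kept, and $b_l=0$ otherwise.

When the degree is $n$, the roots of this polynomial are the values of $\varphi_l^q/(1+\varphi_l^q)^2$ on $Z$. For gapped $\varphi_l$ these have modulus at most $4\cdot2^{-q}$, so $l$ is kept. Conversely, if $l$ is kept, the coefficient bounds give $|b_l(1-b_l)|\le8n2^{-q}$ on $Z$.

Thus every $b_l(\zeta)$ is within $16n2^{-q}$ of a bit $\epsilon_l(\zeta)\in\{0,1\}$. By Step 2, distinct roots have distinct bit vectors.

**Step 4: hashing.** The integers $\sum_l2^l\epsilon_l(\zeta)$, for $\zeta\in Z$, are distinct. The product of their differences has at most $n^2(s+1)$ prime factors. They therefore remain distinct modulo some integer $\ell\le\mathrm{poly}$, where the bound does not depend on $q$. For this $\ell$, the values on $Z$ of

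$$\psi_\ell=\sum_l(2^l\bmod\ell)\,b_l$$

are within $2^{\mathrm{poly}-q}$ of distinct integers in $[0,s\ell]$.

Let $\mathcal L_a$ be the Lagrange basis polynomial for the node $a$ among $0,\dots,s\ell$, and put $W=\mathcal L_a(\psi_\ell)$. If $a$ is the integer belonging to the root $\alpha$, then on $Z$ the function $W$ is within $2^{\mathrm{poly}-q}$ of the indicator of $\alpha$. Consequently

$$\big|\operatorname{Tr}(xW)/\operatorname{Tr}(W)-\alpha\big|\le2^{\mathrm{poly}-q}.$$

Compute these quotients for all pairs $(\ell,a)$ in parallel. Lemma 1 suffices for this: if $V$ has no zero on $Z$, then $\operatorname{Tr}(U/V)$ is the coefficient of $X$ in $\operatorname{Nm}(V+XU)/\operatorname{Nm}(V)$.

**Step 5: selection.** We may assume $p\ge L+3$. Retain the quotients $z$ that are defined and satisfy $|f(z)|\le2^{-np}$. Each is within $2^{-p}$ of a root. For $q=np+\mathrm{poly}$, every root is represented.

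Two retained points represent the same root exactly when their distance is at most $2^{1-p}$. Output the first point in each class. Its root is real exactly when $|\operatorname{Im}z|\le2^{-p}$. ∎

## 4. Smoothing the integral

Sections 4–7 prove Theorem B. Put $P=c_0(mN)^2$, where $c_0$ is a large absolute integer. In error terms, the constants implied by $O(N)$ and $O(mN)$ do not depend on $c_0$.

### A rational integrand

Following Newman [New], set

$$Q(t)=\prod_{j=0}^{2P}(2^Pt+2^j)^P,\qquad r(t)=\frac{Q(t)^2}{Q(t)^2+Q(-t)^2}.$$

On $\mathbb R$ the denominator is at least $1$, and $0\le r\le1$. For $2^{-P}\le t\le2^P$, one of the ratios $|2^j-2^Pt|/(2^j+2^Pt)$ is at most $1/3$, and the others are at most $1$. Since $r(-t)=1-r(t)$,

$$|r(t)-\mathbf 1_{t>0}|\le9^{-P}\qquad(2^{-P}\le|t|\le2^P).\tag{2}$$

Define

$$G=g\cdot\Big(1-\prod_i\Big(1-\prod_jr(f_{ij})\Big)\Big),\qquad u_k(x_1,\dots,x_k)=\int_{[-1,1]^{m-k}}G\,dx_{k+1}\cdots dx_m.$$

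Then $|G|\le|g|$ on $\mathbb R^m$, and $|u_k|\le2^{m+N}$ on $[-1,1]^k$.

If $f\neq0$ is an integer polynomial of degree at most $N$ and $0<\eta<1$, then $|f|\ge\eta^{mN}$ outside a fraction $mN\eta$ of the cube. To see this, factor $f$ in $x_m$, apply induction to its leading coefficient, and exclude the $x_m$ within $\eta$ of the real part of a root. Taking $\eta=2^{-c_0mN}$ and using (2) gives

$$\Big|u_0-\int_Sg\,dx\Big|\le2^{m+N}N^2\big(9^{-P}+mN2^{-c_0mN}\big).\tag{3}$$

### Algebraic models for the fibre integrals

Fix $1\le k\le m$ and put $n=m-k$. Write $x=(x_1,\dots,x_k)$ and $y=(y_1,\dots,y_n)=(x_{k+1},\dots,x_m)$. Let

$$\chi(t)=\frac{r(1-t^2)}{1+(t/2)^{2P}}.$$

We have $0\le\chi\le1$. By (2), $\chi$ is within $2\cdot4^{-P}$ of $\mathbf 1_{[-1,1]}$ on $[-4,4]$, except within $2^{-P}$ of $\pm1$. For $|t|\ge4$, it is at most $(2/|t|)^{2P}$. Hence

$$\int_{\mathbb R}\max(1,|t|)^N\,|\chi-\mathbf 1_{[-1,1]}|\,dt\le2^{O(N)-P}.$$

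Clearing the displayed denominators gives $G\prod_j\chi(y_j)=A/B$, where $A$ and $B$ are moderate integer polynomials and $B\ge1$ on $\mathbb R^m$. Replacing the factors $\chi(y_j)$ one at a time yields

$$\int_{\mathbb R^n}\big|A/B-G\,\mathbf 1_{[-1,1]^n}\big|\,dy\le2^{O(mN)-P}\qquad(x\in[-1,1]^k).\tag{4}$$

Choose a moderate integer $e>\deg A+\deg B+m$ with $e\equiv n+1\pmod2$. Put

$$K=2e\cdot2^P,\qquad H=K^2B^2+1+\sum_{j=1}^mx_j^{2e},\qquad v_k(x)=\int_{\mathbb R^n}\frac{KA}{\sqrt H}\,dy.$$

The ratio $KB/\sqrt H$ lies in $[0,1]$ on $\mathbb R^m$, and is within $2^{-P}$ of $1$ on the cube. So (4) gives

$$|u_k-v_k|\le2^{O(mN)-P}\quad\text{on }[-1,1]^k.\tag{5}$$

The integer polynomials $F_j=(2e)^{-1}\partial H/\partial y_j$ equal $y_j^{2e-1}$ plus terms of lower total degree. They form a monic system in $y$ with parameters $x$. Let $\Delta_k=\operatorname{Nm}H\in\mathbb Z[x]$. For $n=0$, this means $\Delta_m=H$.

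**Lemma 3.** *The polynomial $\Delta_k$ is monic in $x_k$, of degree $\nu=2e(2e-1)^n$. Moreover, there are moderate polynomials $U,V_j$ with*

$$\Delta_k=UH+\sum_jV_jF_j.\tag{6}$$

*Proof.* We have $H-\sum y_jF_j=\sum_{i\le k}x_i^{2e}+H'$ with $\deg H'<2e$. Reduction modulo the $F_j$ does not increase total degree. Hence the coefficient of $y^a$ in the reduction of $H'y^b$ has degree less than $2e+|b|-|a|$. Expanding the determinant gives

$$\Delta_k=\Big(\sum_{i\le k}x_i^{2e}\Big)^{(2e-1)^n}+\text{terms of lower total degree}.$$

Let $U$ be the result of applying the adjugate of the multiplication matrix of $H$ to the basis vector $1$. Then $\Delta_k-UH$ reduces to zero, which gives (6).

For the bounds, perform reduction in rounds, making one substitution in every nonreduced monomial. Each round lowers the largest degree of such a monomial, and multiplies the $\ell^1$-norm by at most $\max\|F_j\|_1$. So moderate polynomials have moderate remainders and quotients. The multiplication matrix therefore has moderate order and moderate entries, and its minors are moderate. ∎

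## 5. A bound in the complex plane

Keep the notation of §4, and put $\delta=2^{-2P-1}/(\nu^2+2)$.

**Proposition 4.** *Let $x'\in[-1,1]^{k-1}$, $t_0\in[-1,1]$ and $0<R\le1$. Suppose that the disc $\mathbb D=\{|t-t_0|<2R\}$ is at distance at least $\delta$ from all roots of $\Delta_k(x',\cdot)$. Then $v_k(x',t)$ extends holomorphically to $\mathbb D$, and*

$$|v_k(x',t)|\le2^\Lambda\qquad(|t-t_0|\le R),$$

*where $\Lambda$ is moderate and depends only on $m$ and $N$.*

Besides standard Hodge theory [Vo], we use Simpson's basic estimate [Si], with the explicit constant of Sabbah and Schnell [SS, "Basic estimate"]:

> For a polarized variation of Hodge structure of rank $\rho$ on $0<|t|<1$, the Higgs field $\vartheta$ satisfies $\|\vartheta_{\partial/\partial t}\|\le\frac12\binom{\rho+1}3^{1/2}\big/\big(|t|\,|\log|t||\big)$ in the Hodge norm.

Consider a polarized variation on $\mathbb D$ and a point $t$ with $|t-t_0|\le R$. Apply the estimate on the punctured disc with centre $t+R/4$ and radius $R/2$. This gives $\|\vartheta_{\partial/\partial t}\|=O(\rho^{3/2}/R)$ at $t$. A flat section $\eta$ satisfies $\partial\|\eta\|^2=-2\langle\vartheta\eta,\eta\rangle$. Integrating along a radius gives

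$$\|\eta\|_{t_0}\le\exp\big(O(\rho^{3/2})\big)\,\|\eta\|_t\qquad(|t-t_0|\le R).\tag{7}$$

*Proof of Proposition 4.* By Lemma 3, $|\Delta_k(x',t)|\ge\delta^\nu\gtrsim1$ on $\mathbb D$. If $n=0$, then $v_k=KA/\sqrt{\Delta_k}$ and the result follows. Assume $n\ge1$.

**Step 1: $v_k$ is a period of a smooth projective family.** Homogenize $H(x',t,y)$ and $A(x',t,y)$ with a variable $y_0$, to forms $\tilde H_t$ and $\tilde A_t$ of degrees $2e$ and $e-n-1$. The hypersurface $\tilde H_t=0$ in $\mathbb P^n$ is smooth in the affine chart by (6). It is smooth at infinity because $\tilde H_t|_{y_0=0}=\sum_{j\ge1}y_j^{2e}$. So the double covers

$$\pi:X_t=\{w^2=\tilde H_t\}\longrightarrow\mathbb P^n$$

form a smooth projective family over $\mathbb D$, polarized by $\pi^*\mathcal O(1)$.

Their primitive middle cohomology is a polarized variation of Hodge structure. Outside degree $n$, $X_t$ has the Betti numbers of $\mathbb P^n$. Its Euler characteristic is $2(n+1)$ minus that of the branch divisor. The rank is therefore

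$$\rho=|(1-2e)^{n+1}-1|/(2e)\le(2e)^n,$$

which is moderate.

Let $\Omega=\sum_j(-1)^jy_j\,dy_0\wedge\cdots\widehat{dy_j}\cdots\wedge dy_n$. Then $\omega_t=K\tilde A_t\Omega/w$ is a holomorphic $n$-form on $X_t$, so its class is primitive.

For real $t$ and $u$ on the real unit sphere $\mathbb S^n$, we have

$$\tilde H_t(u)\ge\sum_{j=0}^nu_j^{2e}\ge(n+1)^{-e}.\tag{8}$$

Thus $u\mapsto[u:\tilde H_t(u)^{1/2}]$ defines a cycle $\gamma_t$ in $X_t$, varying continuously with real $t$. Since $e-n-1$ is even, the two hemispheres contribute equally, and $\int_{\gamma_t}\omega_t=2v_k(x',t)$. Extending the class of $\gamma_t$ flatly over $\mathbb D$ gives the holomorphic extension.

**Step 2: $\|\omega_t\|_t\lesssim1$ on $\mathbb D$.** With $\lambda$ denoting Lebesgue measure,

$$\|\omega_t\|_t^2=2^{n+1}\int_{\mathbb C^n}\frac{|KA|^2}{|H|}\,d\lambda(y).$$

There is $Y\lesssim1$ such that $\max_j|F_j|\ge\frac12|y|_\infty^{2e-1}$ whenever $|y|_\infty\ge Y$. For $|y|_\infty\le Y$, identity (6) gives $\max(|H|,|F_1|,\dots,|F_n|)\gtrsim1$.

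Consider the shell $T\le\max(1,|y|_\infty)<2T$, for $T=1,2,4,\dots$. On it we have $|H|\lesssim T^{2e}$ and $|KA|\lesssim T^{e-n-1}$. Each of its points satisfies

$$|H|\gtrsim T^{2e}\qquad\text{or}\qquad|\partial H/\partial y_j|\gtrsim T^{2e-1}\ \text{ for some }j.$$

All these bounds are uniform in $T$. Points of the first kind contribute $\lesssim T^{2n-2e}$ to $\int|H|^{-1}d\lambda$.

For points of the second kind, fix all coordinates except $y_j$. The map $y_j\mapsto H$ has degree $2e$, so change of variables gives

$$\int_{|y_j|<2T}\frac{|\partial H/\partial y_j|^2}{|H|}\,d\lambda(y_j)\le2e\int_{|z|\lesssim T^{2e}}\frac{d\lambda(z)}{|z|}\lesssim T^{2e}.$$

These points therefore contribute $\lesssim T^{2-4e}\,T^{2n-2}\,T^{2e}=T^{2n-2e}$ as well. So the shell contributes $\lesssim T^{-2}$ to $\|\omega_t\|_t^2$. Summing over $T$ proves the bound.

**Step 3: $|\int_{\gamma_{t_0}}\eta|\lesssim\|\eta\|_{t_0}$ for every primitive class $\eta$.** By (8), there is $0<\beta\le1/2$ with $1/\beta\lesssim1$ such that $\operatorname{Re}\tilde H_{t_0}(u+b)>0$ for all $u\in\mathbb S^n$ and all $b\in\mathbb C^{n+1}$ with $|b|\le\beta$. Using the principal square root, define

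$$\gamma^b(u)=[u+b:\tilde H_{t_0}(u+b)^{1/2}].$$

These maps are homotopic to $\gamma_{t_0}$. The union $W$ of their images is compact and avoids the ramification locus.

Let $\kappa$ be the pullback of the Fubini–Study form. It is semipositive on $X_{t_0}$ and positive on $W$. Its class is ample, so it contains a Kähler form $\kappa'$. For small $\epsilon>0$, the form $(1-\epsilon)\kappa+\epsilon\kappa'$ is Kähler and is within a factor $2$ of $\kappa$ on $W$. Represent $\eta$ by its harmonic form for this metric. Since $\eta$ is primitive of middle degree, the $L^2$-norm of this form is its Hodge norm, whatever the value of $\epsilon$.

The maps $\gamma^b$ have derivative $O(1)$, because $|u+b|\ge1/2$. So for every $b$,

$$\Big|\int_{\gamma_{t_0}}\eta\Big|\lesssim\int_{\mathbb S^n}|\eta|(\gamma^b(u))\,du.\tag{9}$$

Now choose $b$ uniformly in the ball of radius $\beta$. For fixed $u$, the point $u+b$ lies in the ball of radius $2$ about $0$. The uniform measure on that ball projects to the normalized Fubini–Study measure. Hence the law of $[u+b]$ has density at most $(2/\beta)^{2n+2}$ with respect to it. The law of $\gamma^b(u)$ thus has density $\lesssim1$ on $W$. Averaging (9) and applying Cauchy–Schwarz gives

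$$\Big|\int_{\gamma_{t_0}}\eta\Big|\lesssim\int_W|\eta|\lesssim\|\eta\|_{t_0}.$$

**Step 4: conclusion.** Fix $t$ with $|t-t_0|\le R$. Let $\eta$ be the flat section whose value at $t$ is $[\omega_t]$. Step 3, (7) and Step 2 give

$$2|v_k(x',t)|=\Big|\int_{\gamma_{t_0}}\eta\Big|\lesssim\|\eta\|_{t_0}\lesssim\|\omega_t\|_t\lesssim1.\qquad∎$$

## 6. The quadrature rule

Take an integer $\Lambda$ as in Proposition 4, valid for all $k$, and put $M=\Lambda+P$.

**A rule on $[-1,1]$.** Fejér's rule [F] has nodes $\cos\phi_i$, where $\phi_i=(2i-1)\pi/2M$ for $1\le i\le M$, and positive weights

$$\frac2M\Big(1-2\sum_{j=1}^{\lfloor M/2\rfloor}\frac{\cos2j\phi_i}{4j^2-1}\Big).$$

It is exact in degrees below $M$. Round its nodes and weights to $O(M)$ bits, keeping the nodes in $[-1,1]$ and the weights nonnegative, so that each $t^j$ with $j<M$ is integrated with error at most $2^{-M}$. This takes constant depth, using Machin's formula for $\pi$ and Taylor series. The total weight is at most $3$.

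If a function is holomorphic near $|t|\le2$ and bounded there by $2^\Lambda$, its $j$-th Taylor coefficient has modulus at most $2^{\Lambda-j}$. The rounded rule therefore integrates it with error at most

$$\sum_{j<M}2^{\Lambda-j-M}+5\sum_{j\ge M}2^{\Lambda-j}\le12\cdot2^{-P}.\tag{10}$$

**A graded rule on $[0,1]$.** Take the intervals $[2^{-j-1},2^{-j}]$ for $1\le j<P$, and their reflections about $1/2$. Cut each into four equal *pieces*. The pieces cover $[2^{-P},1-2^{-P}]$. A piece of half-length $\ell$ has $4\ell\ge2^{-P-1}$, and its centre is at least $8\ell$ from both $0$ and $1$.

Put a scaled copy of the rounded rule on every piece. This gives a moderate indexed family $\Theta$ of rational nodes $\theta$, with weights $w_\theta\ge0$ of total at most $3/2$.

**Breakpoints.** Let $z_1,\dots,z_\nu$ be the roots of $\Delta_k(x',\cdot)$, with multiplicity. Define

$$E_k(x',t)=(t^2-1)\prod_{i,j=1}^{\nu}\Big(t-\frac{z_i+z_j}2\Big)\in\mathbb Q[x',t].$$

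For real $x'$, the *breakpoints over $x'$* are the distinct roots of $E_k(x',\cdot)$ in $[-1,1]$. They include $\pm1$ and every $\operatorname{Re}z_i$ in that interval.

**Lemma 5.** *For every $x'\in[-1,1]^{k-1}$,*

$$\Big|u_{k-1}(x')-\sum_{a<b}\sum_{\theta\in\Theta}(b-a)w_\theta\,u_k\big(x',(1-\theta)a+\theta b\big)\Big|\le2^{O(mN)-P},$$

*where $a<b$ runs over consecutive breakpoints. The weights $(b-a)w_\theta$ sum to at most $3$.*

*Proof.* The intervals with $b-a<2^{-P}/(\nu^2+2)$ have total length at most $2^{-P}$. In the other intervals, the parts not covered by scaled pieces have total length at most $4\cdot2^{-P}$. Since $|u_k|\le2^{m+N}$, both contribute errors within the stated bound.

Consider a scaled piece in one of the other intervals, with centre $t_0$ and half-length $\ell$. No $z_i$ has real part in $(a,b)$. So the disc $|t-t_0|<4\ell$ is at distance at least $4\ell\ge\delta$ from every $z_i$. Apply Proposition 4 with $R=2\ell$. By (10), the quadrature error for $v_k$ on this piece is at most $12\ell\,2^{-P}$. By (5) and the nonnegativity of the weights, replacing $v_k$ by $u_k$ costs at most $5\ell\,2^{O(mN)-P}$. The half-lengths of all the pieces sum to at most $1$. ∎

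Call a tuple $(a_k,b_k,\theta_k,x_k)_{k=1}^m$ *admissible* if, for every $k$:

* $a_k<b_k$ are consecutive breakpoints over $(x_1,\dots,x_{k-1})$;
* $\theta_k\in\Theta$ and $x_k=(1-\theta_k)a_k+\theta_kb_k$.

Put

$$J=\sum_{\text{admissible}}G(x_1,\dots,x_m)\prod_{k=1}^m(b_k-a_k)w_{\theta_k}.\tag{11}$$

Applying Lemma 5 for $k=1,\dots,m$ gives $|J-u_0|\le m3^m2^{O(mN)-P}$. Together with (3), for a sufficiently large absolute $c_0$, this gives

$$\Big|J-\int_Sg\,dx\Big|\le2^{-N-1}.\tag{12}$$

## 7. Evaluating the rule in constant depth

Choosing the nodes successively would take $m$ stages. Instead we compute one list containing all their coordinates, and test all tuples from that list in parallel.

**Stage 1: a triangular system.** In parallel for all $k$, compute $\Delta_k$, then $E_k$, and then

$$T_k(x_1,\dots,x_k)=\prod_{\theta\in\Theta\cup\{0\}}\ \prod_{a,b}\big(x_k-(1-\theta)a-\theta b\big).$$

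Here $a$ and $b$ run over all complex roots of $E_k(x_1,\dots,x_{k-1},\cdot)$, with multiplicity. The products over pairs of roots in $E_k$ and $T_k$ are norms for monic systems of two equations. By Lemma 1, all these polynomials are moderate and computable in constant depth. Each $T_k$ is monic in $x_k$.

**Stage 2: one univariate polynomial.** Let $D$ be a moderate bound for the total degrees of the $T_k$. Give $x_k$ the moderate weight $(D+1)^k$. Then $T_1,\dots,T_m$ is a monic system. Using Lemma 1 for this system, compute

$$C(t)=\prod_{k=1}^m\operatorname{Nm}(t-x_k),$$

and clear denominators.

Take an admissible tuple and $z\in\{a_k,b_k,x_k\}$. The point $(x_1,\dots,x_{k-1},z)$ solves $T_1=\dots=T_k=0$, where the factor with $\theta=0$ accounts for $a_k$ and $b_k$. By monicity, this point extends to a complex solution of the full system. So all the $a_k,b_k,x_k$ are real roots of $C$.

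**Stage 3: roots.** By Theorem D, list approximations to the distinct real roots of $C$, to a sufficiently high moderate precision. By Lemma 2, these approximations determine the exact sign, including zero, of any of the moderate polynomials used below at any tuple of these roots.

**Stage 4: admissibility.** Enumerate all tuples $(a_k,b_k,\theta_k,x_k)_{k\le m}$ in which $\theta_k\in\Theta$ and the other entries are real roots of $C$. Their number is at most $((\deg C)^3|\Theta|)^m$, which is moderate. For all $k$ in parallel, test the following conditions:

* $-1\le a_k<b_k\le1$ and $x_k=(1-\theta_k)a_k+\theta_kb_k$;
* $E_k(x_1,\dots,x_{k-1},\cdot)$ vanishes at $a_k$ and $b_k$, and at no real root of $C$ strictly between them.

By the argument of Stage 2, every breakpoint over an admissible initial segment is a root of $C$. Induction on $k$ shows that exactly the admissible tuples pass.

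**Stage 5: summation.** The function $G$ is a quotient of moderate polynomials, with denominator at least $1$ on $\mathbb R^m$. Its Lipschitz constant on $[-2,2]^m$ is therefore $\lesssim1$. So a moderate precision in Stage 3 suffices to evaluate (11) within $2^{-N-1}$.

Each stage has constant depth and moderate size. With (12), this proves Theorem B. ∎

## 8. Consequences

### Proof of Corollary C

Modulo null sets, a formula in disjunctive normal form can be written with strict inequalities, as in (1). Unused positions are filled with the constants $\pm1$. In part (2), first obtain such a form by listing all strict sign vectors of the input polynomials. Then $N$ is polynomial in the input length in part (1), and singly exponential in part (2).

By one-block quantifier elimination [BPR, Theorem 14.16], the set $\{|x|^2:x\in S\}$ is described by univariate integer polynomials of degree and bit size $N^{O(m)}$. If $S$ is bounded, Cauchy's root bound gives $|x|\lesssim1$ on $S$. Rescaling into the cube and clearing denominators replaces $N$ by a moderate number. Theorem B now gives (1).

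In (2), round the output to a dyadic number. We obtain a uniform threshold circuit of constant depth and singly exponential size, each of whose input bits is computable in polynomial time. Its gates have addresses of polynomial length, so each layer can be evaluated with one further $\mathsf{PP}$ oracle, as in [ABKM]. ∎

### Proof of Theorem A

By Viu-Sos [VS], a nonzero real period is, up to sign, the volume of a compact semialgebraic set defined over the real algebraic numbers. By quantifier elimination, this set is also defined by integer polynomials. Apply Corollary C(1) to this fixed set.

For exponential periods we use the definition of Commelin, Habegger and Huber [CHH], who prove it equivalent to the cohomological definitions. An exponential period is an integral $\int_\Gamma\exp(-f)\,\omega$, with all data defined over the algebraic numbers, where:

* $\Gamma\subset\mathbb C^l$ is closed, semialgebraic, and oriented outside a subset of smaller dimension;
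* $f$ and $\omega$ are rational and regular on $\Gamma$;
* $f$ is proper on $\Gamma$, and satisfies $\operatorname{Re}f>-s$ and $|\operatorname{Im}f|<s$ there, for some $s\ge1$.

Partition $\Gamma$ according to the largest Plücker coordinate of its tangent space, and apply cell decomposition. Up to a null set, $\Gamma$ becomes a finite disjoint union of semialgebraic $C^1$ graphs with bounded derivative over real coordinate subspaces. The integral becomes a finite sum of integrals $\int_U\exp(-\varphi)\psi\,dx$, with $\varphi$ and $\psi$ complex-valued and semialgebraic.

By properness, $|x|+|\psi|$ is bounded on $U\cap\{\operatorname{Re}\varphi\le T\}$. Its supremum is semialgebraic in $T$, so it is at most $T^{O(1)}$ for $T\ge2$. In this proof, implied constants may depend on the fixed integral.

Express the positive and negative parts of $\operatorname{Re}\psi$ and $\operatorname{Im}\psi$ as lengths of intervals in a new variable, and substitute

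$$\exp(-\varphi)=\int_{\operatorname{Re}\varphi}^\infty\exp(-a)\,da\cdot\Big(1-i\int_0^{\operatorname{Im}\varphi}\exp(-ib)\,db\Big).$$

Our number becomes a $\mathbb Z[i]$-linear combination of integrals of $\exp(-a)$ or $\exp(-a-ib)$ over fixed semialgebraic sets $V$ defined over $\mathbb Q$. On each $V$ we have $a>-s$ and, where $b$ occurs, $|b|<s$. Moreover, $V\cap\{a\le T\}$ lies in a cube of side $T^{O(1)}$.

The part with $a>T$ thus contributes $2^{-\Omega(T)}$. Truncate at $T=O(p)$, and replace the exponential by its Taylor polynomial of degree $O(p)$. The total error can be made less than $2^{-p-1}$. The remaining polynomial integrals have fixed dimension, and their descriptions are computable from $1^p$ in $\mathsf{TC}^0$. Corollary C(1) finishes the proof. ∎

### Subrecursive classes and non-periods

The class $\mathcal M^2$ consists of the polynomially bounded functions on $\mathbb N$ whose graphs are definable by bounded arithmetic formulas. It is contained in the lower elementary functions [SWG].

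Let $\alpha$ be a real period or a real exponential period. Apply Theorem A with $p$ slightly larger than the bit length of $k$, and round to a dyadic number. This gives an approximation within $1/(k+1)$ whose numerator and denominator are polynomially bounded in $k$. They are computable in logarithmic space from the binary expansion of $k$. By Nepomnjaščiĭ's theorem [Nep], logarithmic-space predicates are definable by bounded formulas. So **the elementary functions in Yoshinaga's theorem can be taken in $\mathcal M^2$**.

Finally, for a set $\mathcal A$ of positive integers, put $\alpha_{\mathcal A}=\sum_{j\in\mathcal A}4^{-j}$. The fractional part of $4^{j-1}\alpha_{\mathcal A}$ lies in $[1/4,1/3]$ if $j\in\mathcal A$, and in $[0,1/12]$ otherwise. An approximation within $4^{-j-1}$ therefore decides whether $j\in\mathcal A$. Theorem A gives the following source of non-periods.

**Corollary E.** *If $\mathcal A$, written in binary, lies outside $\mathsf{CH}$ or outside deterministic linear space, then $\alpha_{\mathcal A}$ is neither a period nor an exponential period.*
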